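\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\Var{\mathbf{Var}}
\def\Cov{\mathbf{Cov}}
\def\TV{\mathrm{TV}}
\def\UTV{\mathrm{UTV}}
\def\DTV{\mathrm{DTV}}
\def\osc{\mathrm{osc}}
\def\dd{\,\mathrm{d}}
\def\cH{\mathfrak{c}_H}
\def\qed{\hfill$\blacksquare$\medskip}

\title{\textbf{Two-sided tail bounds and limit laws for the truncated variation of fractional Brownian motions of any Hurst index}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponents of the upper and lower tails of the truncated variation of fractional Brownian motion (fBm), up to constants depending only on the Hurst index $H$. The result covers every $H\in(0,1)$, every truncation parameter and every size of deviation. For $H>1/2$ it improves the order of the concentration bound of Bednorz and {\L}ochowski. We also find the order of the variance and the limit law, which is Gaussian for $H\le3/4$ and Rosenblatt for $H>3/4$. As an application, for $H>1/2$ the truncated variation differs from its deterministic leading term by a quantity that tends to zero almost surely.
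\end{abstract}

\section{Introduction}

For a continuous path $f$, a compact interval $I$ and $c>0$, the \emph{truncated variation} of $f$ on $I$ is
\[
\TV^c(f,I):=\sup\sum_i\big(|f(t_i)-f(s_i)|-c\big)_+ ,
\]
where the supremum runs over finite families of intervals $[s_i,t_i]\subset I$ with disjoint interiors. We abbreviate $\TV^c(f,[0,S])$ to $\TV^c(f,S)$. Replacing $|f(t_i)-f(s_i)|$ by $f(t_i)-f(s_i)$, or by its negative, defines the \emph{upward} and \emph{downward} truncated variations $\UTV^c$ and $\DTV^c$. Their sum is $\TV^c$, see \cite{L13}.

Let $W=W^H$ be a fractional Brownian motion, that is, a continuous centered Gaussian process with $W_0=0$ and $\E(W_t-W_s)^2=|t-s|^{2H}$. By self-similarity,
\begin{equation}\label{scaling}
\TV^c(W,S)\stackrel{d}{=}c\,\TV^1(W,T),\qquad T:=Sc^{-1/H}.
\end{equation}
As $c\to0$, the variable $\TV^c(W,S)$ is asymptotic to $\cH cT=\cH Sc^{1-1/H}$, where $\cH\in(0,\infty)$ is the constant that also governs the level crossings of $W$, see \cite{DLMP,BL25}. This paper concerns the fluctuations around that value.

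Exponential tail estimates were first obtained by Bednorz and {\L}ochowski in \cite{BL15}. The best bounds known to us are in their recent paper \cite[Theorems 2.1 and 2.3]{BL25}. For $T\ge1$, $v>0$ and $Z=\TV^c(W,S)$ they read
\begin{equation}\label{old}
\P\big(|Z-\E Z|>cTv\big)\le
\begin{cases}
A_H\exp\big(-B_HT\min(v^2,v^{1+2H})\big),&H<1/2,\\
A\exp\big(-BT^{2-2H}v^2\big),&H\ge1/2.
\end{cases}
\end{equation}
It is shown there that these exponents are optimal for large $v$. This leaves open the range of small $v$, which contains the typical fluctuations, and the whole lower tail. For Brownian motion a central limit theorem was proved by {\L}ochowski and Mi{\l}o\'s \cite{LM}. We know of no such result for $H\ne1/2$.

We find the correct exponent of each tail in the whole range. The typical fluctuation of $Z$ is $c\sigma_T$, where
\begin{equation}\label{sigma}
\sigma_T^2:=
\begin{cases}
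T,&H<3/4,\\
T\log(eT),&H=3/4,\\
T^{4H-2},&H>3/4.
\end{cases}
\end{equation}
For $H\le1/2$ we show that \eqref{old} is sharp for all $v$ and for both tails. For $H>1/2$ it is not sharp. It allows fluctuations of the constant order $cT^H=S^H$, whereas $c\sigma_T\to0$ as $c\to0$. Moreover, for fixed $v$ the lower tail decays at speed $T$ rather than $T^{2-2H}$.

The loss in \eqref{old} comes from treating $\UTV^c$ and $\DTV^c$ separately. For $H>1/2$ they do fluctuate on the scale $S^H$, but their leading fluctuations cancel in the sum. We work directly with $\TV^c$, which is an even convex function of the path. Sorting strip crossings by their duration writes it as a sum of local terms with exponentially decaying weights. It follows that, after averaging over the high frequencies of $W$, it has a bounded Hessian. A supermodularity property shows that the Hessian is nondegenerate, and this leads to the lower bounds.

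Section 2 contains the main results and their proofs. Section 3 gives applications to almost sure convergence and to $\UTV^c$, $\DTV^c$. The Appendix collects the Gaussian inequalities we use, some elementary estimates, and Lemmas A and B.

\medskip\noindent
{\bf Notation.} The letters $C$ and $\gamma$ denote large and small positive constants. They depend only on $H$ and may change from line to line. We write $a\sim_Hb$ if $\gamma a\le b\le Ca$. Further, $\beta:=\min(H,1/2)$, $\iota(t):=t$, $\osc(f,I):=\max_If-\min_If$, and $\Phi$ is the standard normal distribution function.

\section{Sharp concentration and limit laws}

\subsection{Main results}

For $T\ge1$ and $v>0$ put
\[
\Lambda^+(T,v):=
\begin{cases}
T\min(v^2,v^{1+2H}),&H\le1/2,\\[2pt]
\min\big(T^2v^2/\sigma_T^2,\ T^{2-2H}(v+v^2)\big),&H>1/2,
\end{cases}
\]
\[
\Lambda^-(T,v):=T\theta(v),\qquad
\theta(v):=
\begin{cases}
v^2,&H<3/4,\\
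v^2/\log(e+1/v),&H=3/4,\\
v^{1/(2-2H)},&H>3/4.
\end{cases}
\]

\begin{theo}\label{tails}
Let $H\in(0,1)$, $S>0$, $c\in(0,S^H]$, $T=Sc^{-1/H}$ and $Z=\TV^c(W,S)$. For every $v>0$,
\begin{equation}\label{upper}
\gamma e^{-C\Lambda^+(T,v)}\le\P\big(Z-\E Z>cTv\big)\le Ce^{-\gamma\Lambda^+(T,v)} .
\end{equation}
For every $v>0$ with $cTv\le\E Z$,
\begin{equation}\label{lower}
\gamma e^{-C\Lambda^-(T,v)}\le\P\big(Z-\E Z\le-cTv\big)\le Ce^{-\gamma\Lambda^-(T,v)} .
\end{equation}
Moreover, $\Var Z\sim_Hc^2\sigma_T^2$.
\end{theo}

\begin{rema}\rm
Since $Z\ge0$, the probability in \eqref{lower} vanishes for all other $v$. For $H>1/2$, the exponent $\Lambda^+$ equals the exponent $T^{2-2H}v^2$ of \eqref{old} multiplied by $\min(T^{2H}/\sigma_T^2,\,1+1/v)$. For $H\le1/2$ the upper bounds are those of \cite{BL25}; we include a short independent proof. We do not identify the best constants $\gamma$ and $C$.
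\end{rema}

For $H>3/4$, the \emph{standard Rosenblatt law} is the limit law of $Q_N/\|Q_N\|_2$, where
\[
Q_N:=\sum_{j=1}^N\big((W_j-W_{j-1})^2-1\big).
\]

\begin{theo}\label{limit}
For every $H\in(0,1)$ there is $\varsigma_H\in(0,\infty)$ such that, as $T=Sc^{-1/H}\to\infty$,
\[
\frac{\TV^c(W,S)-\cH Sc^{1-1/H}}{c\,\sigma_T}\longrightarrow\varsigma_HR_H
\]
in distribution, with convergence of second moments. Here $R_H$ is standard normal if $H\le3/4$ and has the standard Rosenblatt law if $H>3/4$.
\end{theo}

The remaining truncation parameters are covered by the following proposition. In this range $\E Z\le Cc$, so centering makes no difference to the exponent.

\begin{prop}\label{large}
Let $c\ge S^H$, $T=Sc^{-1/H}$, $u\ge0$ and $\Lambda=T^{-2H}(1+u)^{1+2\beta}$. Then
\[
\gamma e^{-C\Lambda}\le\P\big(\TV^c(W,S)>cu\big)\le Ce^{-\gamma\Lambda}.
\]
\end{prop}

\subsection{Proofs of the main results}

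By \eqref{scaling} we may take $c=1$ and $S=T$. We write
\[
V_I(f):=\TV^1(f,I),\qquad V_T:=V_{[0,T]},\qquad D_T:=V_T(W)-\E V_T(W).
\]
Except in the proof of Proposition \ref{large}, we assume $T\ge1$ and put $N=\lfloor T\rfloor$ and $u=Tv$. For a path $h$, $\|h\|$ is its Cameron--Martin norm for $W$ on $[0,T]$. The labels (G1)--(G5) refer to the Appendix.

\subsubsection{Two representations}

Consider right-continuous step functions $\xi:\R\to\{-1,0,1\}$ that vanish outside $[0,T)$. Let $n(\xi)$ be half the sum of the absolute values of the jumps of $\xi$. This is also the number of maximal intervals on which $\xi$ is a nonzero constant. The definition of $V_T$ gives
\begin{equation}\label{dual}
V_T(f)=\sup_\xi\Big\{\int\xi\dd f-n(\xi)\Big\}.
\end{equation}
Thus $V_T$ is even, convex and lower semicontinuous. Being finite on $C[0,T]$, it is continuous. By Jensen's inequality, adding an independent centered process to its argument cannot decrease its mean.

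Formula \eqref{dual} resembles the ground state energy of an Ising chain in a random field (compare \cite{CGH}), and the usual lattice argument for ferromagnets applies. If $h$ and $k$ are nondecreasing, then
\begin{equation}\label{super}
V_T(f+h+k)+V_T(f)\ge V_T(f+h)+V_T(f+k).
\end{equation}
Indeed, given test functions $\xi$ for $f+h$ and $\xi'$ for $f+k$, use $\xi\vee\xi'$ for $f+h+k$ and $\xi\wedge\xi'$ for $f$. Their sum is $\xi+\xi'$, the first dominates both $\xi$ and $\xi'$, and comparing jumps point by point gives $n(\xi\vee\xi')+n(\xi\wedge\xi')\le n(\xi)+n(\xi')$.

For the second representation, call $[s,t]$ a \emph{crossing at level $y$} if $\{f(s),f(t)\}=\{y,y+1\}$ and $y<f<y+1$ on $(s,t)$. Distinct crossings at one level have disjoint interiors. By \cite[Theorem 1]{L17},
\[
V_I(f)=\int_\R\#\{\text{crossings at level $y$ contained in }I\}\dd y .
\]
(The counting convention in \cite{L17} differs from ours for only countably many $y$.) A crossing with $t$ in its interior forces $y<f(t)<y+1$. Hence, for $s\le t\le t'$,
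\begin{equation}\label{add}
0\le V_{[s,t']}-V_{[s,t]}-V_{[t,t']}\le1 .
\end{equation}

Divide $[0,T]$ into the \emph{cells} $[0,1],\dots,[N-2,N-1],[N-1,T]$. A \emph{block} is a union of consecutive cells. Every crossing lies in a unique smallest block. Let $\Delta_I(f)$ be the integral over $y$ of the number of crossings at level $y$ whose smallest block is $I$. Then
\begin{equation}\label{blocks}
V_T(f)=\sum_{\text{blocks }I}\Delta_I(f).
\end{equation}
By inclusion and exclusion, $\Delta_I$ is a signed sum of at most four functionals $V_J$ with $J\subset I$. So it is an even measurable function of the increments of $f$ on $I$. For a single cell, $\Delta_I=V_I$.

Recall that $W$ has spectral density $w(\omega)=a_H|\omega|^{1-2H}$ in the sense of \eqref{spec}.

\begin{lema}\label{decay}
Let $X$ be a continuous centered Gaussian process with stationary increments whose spectral density equals $w$ for $|\omega|\ge1$. For every continuous function $h$ and every block $I$ of $r\ge2$ cells,
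\[
\|\Delta_I(X+h)\|_2\le Ce^{-\gamma r}.
\]
\end{lema}
{\bf Proof.} Let $I'$ be $I$ without its first and last cells; it is a point if $r=2$. A crossing counted by $\Delta_I$ contains $I'$ in its interior. There is at most one such crossing at each level $y$, and it forces $f(I')\subset(y,y+1)$. Therefore
\[
0\le\Delta_I(f)\le\big(1-\osc(f,I')\big)_+ .
\]
Put $\eta_j=X_{j+1/2}-X_j$. Keeping only the frequencies $\omega\in[\pi,3\pi]$ in \eqref{spec} gives
\[
\Var\sum_ja_j\eta_j\ge\gamma\int_\pi^{3\pi}\Big|\sum_ja_je^{-ij\omega}\Big|^2\dd\omega\ge\gamma\sum_ja_j^2 .
\]
So $(\eta_j)$ has the law of $\sqrt\gamma\,(g_j)$ plus an independent vector, where the $g_j$ are independent standard normal. Conditioning on that vector, we get
\[
\P\big(\osc(X+h,I')\le1\big)\le\P\big(\sqrt\gamma\,|g_1|\le1\big)^{r-2}.
\]
\qed

\subsubsection{Upper bounds in the case $H\le1/2$, and Proposition \ref{large}}\label{rough}

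We combine isoperimetry with a bound on the number of intervals in \eqref{dual}. Counting intervals is also the idea of \cite{BL25}, and a related argument appears in \cite{CLL}.

For the moment let $H\in(0,1)$ and $T>0$ be arbitrary. Let $\|h\|\le r$ and $M=\TV^{1/2}(f,T)$. For $n=n(\xi)\ge1$, the definition of $M$ and \eqref{weak} give
\[
\int\xi\dd f\le M+\frac n2,\qquad\Big|\int\xi\dd h\Big|\le2rT^Hn^{1/2-\beta}.
\]
Only functions $\xi$ with a nonnegative value matter in \eqref{dual}. For $V_T(f)$ they satisfy $n\le2M$. For $V_T(f+h)$ they satisfy $n/2\le M+2rT^Hn^{1/2-\beta}$, and hence
\begin{equation}\label{count}
n\le\max(4M,n_r),\qquad n_r:=(8rT^H)^{2/(1+2\beta)} .
\end{equation}
Note that $2rT^Hn_r^{1/2-\beta}=n_r/4$.

Now let $H\le1/2$ and $T\ge1$. By \eqref{scaling} and \eqref{mean}, the set $A=\{f:M\le CT\}$ has probability at least $3/4$. For $f\in A$ the preceding estimates yield
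\[
-Cr\sqrt T\le V_T(f+h)-V_T(f)\le Cr\sqrt T+n_r .
\]
Let $m$ be a median of $V_T(W)$, and apply (G2) to $A\cap\{V_T\le m\}$ and to $A\cap\{V_T\ge m\}$. Outside an event of probability $Ce^{-r^2/4}$,
\begin{equation}\label{iso}
-Cr\sqrt T\le V_T(W)-m\le Cr\sqrt T+C(rT^H)^{2/(1+2H)} .
\end{equation}
For $r\ge1$ the last term is at most $Cr^2\sqrt T$. Hence $\|V_T(W)-m\|_4\le C\sqrt T$. It follows that $\|D_T\|_4\le C\sigma_T$, and that for $r\ge1$ we may replace $m$ by the mean in \eqref{iso}. The choices $r^2=\gamma\Lambda^\pm(T,v)$ give the upper bounds in \eqref{upper} and \eqref{lower}; these bounds are trivial when $r<1$.

\medskip\noindent
{\bf Proof of Proposition \ref{large}.} Here $T\le1$, so $A=\{f:\osc(f,[0,T])\le1/2\}$ has probability at least $\gamma$. On $A$ we have $M=0=V_T(f)$. By \eqref{count}, for $f\in A$ and $\|h\|\le r$ we have $V_T(f+h)\le n_r/4$, and $V_T(f+h)=0$ if $n_r<1$. Choose $r$ so that $n_r=\max(u,1/2)$. Then $V_T(f+h)\le u$ and $r^2\sim_H\Lambda$, so (G2) gives the upper bound.

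For the lower bound take $h=(2+u)\iota/T$ if $H\ge1/2$. If $H<1/2$, take the zigzag $h=h_{\lfloor u\rfloor+1}$ from \eqref{norms}. In both cases $V_T(h)>u$ and $\|h\|^2\le C\Lambda$. Since $V_T(h+W)+V_T(h-W)\ge2V_T(h)$, symmetry, (G1) and the Cauchy--Schwarz inequality give
\[
\tfrac12\le\P\big(V_T(W+h)>u\big)\le e^{\|h\|^2/2}\,\P\big(V_T(W)>u\big)^{1/2}.
\]
\qed

\subsubsection{Upper bounds in the case $H>1/2$}\label{smooth}

For $\ell\ge1$ put $w_\ell=\min(w,a_H\ell^{2H-1})$. This differs from $w$ only for $|\omega|<1/\ell$. Let $X$ have stationary increments with spectral density $w_1$. Let $y_\ell$ and $z_\ell$ be stationary Gaussian processes with spectral densities $w_\ell-w_1$ and $w-w_\ell$, and take all three processes centered and independent. The last two densities are integrable and supported in $[-1,1]$, so $y_\ell$ and $z_\ell$ have smooth paths. We may realize $W$ as
\[
W=W^{(\ell)}+\int_0^\cdot z_\ell,\qquad W^{(\ell)}:=X+\int_0^\cdot y_\ell .
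\]
Let $\mathcal E$ be the Sobolev space on $[0,T]$ with norm $\|y\|_{\mathcal E}^2=\int_0^T(y^2+y'^2)$, and define
\[
G(y):=\E V_T\Big(X+\int_0^\cdot y\Big),\qquad y\in\mathcal E .
\]
By \eqref{dual}, $G$ is even, convex and Lipschitz. Since $w_1\le a_H$, we have $\Var\int\xi\dd X\le CT$ for every $\xi$ in \eqref{dual}. So (G3) gives, for every $y\in\mathcal E$ and $p\ge1$,
\begin{equation}\label{high}
\Big\|V_T\Big(X+\int_0^\cdot y\Big)-G(y)\Big\|_p\le C\sqrt{pT}.
\end{equation}
The key point is that the following bound does not depend on $T$ or $y$.

\begin{lema}\label{hessian}
The function $G$ is smooth on finite-dimensional subspaces of $\mathcal E$, and
\[
0\le\partial_s^2G(y+sz)\le C\|z\|_{\mathcal E}^2\qquad\text{for all }y,z\in\mathcal E,\ s\in\R .
\]
\end{lema}
{\bf Proof.} Put $h=\int_0^\cdot y$ and $k=\int_0^\cdot z$. For a block $I$, extend $z|_I$ to $\R$ by letting it decay linearly to zero over a unit interval on each side. As $|I|\ge1$, this increases the Sobolev norm by at most a universal factor. Since $1/w_1(\omega)\le C(1+\omega^2)$, inequality \eqref{cmnorm} yields
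\[
\|k\|_{X,I}^2\le C\int_I(z^2+z'^2).
\]
Smoothness now follows from (G1) with $I=[0,T]$, and convexity gives the lower bound. For the upper bound it suffices to take $s=0$.

For a block of $r$ cells, the standard deviation of $\Delta_I(X+h)$ is at most $Ce^{-\gamma r}$. This is Lemma \ref{decay} if $r\ge2$, and follows from (G3) if $r=1$. Apply \eqref{second} to each term of \eqref{blocks}, using the Cameron--Martin norm on its own block:
\[
\partial_s^2G(y+sz)\big|_{s=0}\le C\sum_{r\ge1}e^{-\gamma r}\sum_{I\text{ of $r$ cells}}\int_I(z^2+z'^2)\le C\sum_{r\ge1}re^{-\gamma r}\,\|z\|_{\mathcal E}^2 .
\]
The last step holds because a cell belongs to at most $r$ blocks of $r$ cells.
\qed

Let $y$ be a centered stationary Gaussian process with spectral density $q$ supported in $[-1,1]$, and let $\Sigma$ be its covariance operator in $\mathcal E$. The nonzero spectrum of $\Sigma$ is that of the covariance operator of $(y,y')$ in $L^2[0,T]^2$. The four entries of the latter have convolution kernels whose spectral densities are at most $q$ in modulus. By Plancherel's theorem,
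\[
\|\Sigma\|_{\rm op}\le C\sup q,\qquad\|\Sigma\|_{\rm HS}^2\le CT\int q^2,\qquad\operatorname{tr}\Sigma\le CT\int q .
\]
We have $\int_{-1}^1w_\ell^2\le C\sigma_\ell^2/\ell$ and $\int(w-w_\ell)\le C\ell^{2H-2}$. Therefore
\begin{equation}\label{covs}
\|\Sigma(y_\ell)\|_{\rm op}\le C\ell^{2H-1},\quad
\|\Sigma(y_\ell)\|_{\rm HS}\le C\sqrt{T/\ell}\,\sigma_\ell,\quad
\operatorname{tr}\Sigma(z_\ell)\le CT\ell^{2H-2}.
\end{equation}
We shall use that $\sigma_\ell\ge\max(\sqrt\ell,\ell^{2H-1})$.

\medskip\noindent
{\bf The upper tail.} Take $\ell=T$. The trace dominates the other two norms, so the covariance of $y_T+z_T$ has operator norm at most $CT^{2H-1}$ and Hilbert--Schmidt norm at most $C\sigma_T$. Lemma \ref{hessian}, Lemma A and \eqref{high} give
\begin{equation}\label{moments}
\|D_T\|_p\le C\big(\sqrt p\,\sigma_T+pT^{2H-1}\big),\qquad p\ge1 .
\end{equation}
By Markov's inequality,
\[
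\P(|D_T|>Tv)\le C\exp\big(-\gamma\min(T^2v^2/\sigma_T^2,\ T^{2-2H}v)\big).
\]
This is the upper bound in \eqref{upper} for $v\le1$. For $v\ge1$ use instead $\P(D_T>Tv)\le2\exp(-T^{2-2H}v^2/2)$, which follows from (G3) and \eqref{weak}.

\medskip\noindent
{\bf The lower tail.} Put $\nu(\ell)=\sigma_\ell/\ell$. This function decreases continuously from $1$ to $0$ on $[1,\infty)$. The function $\theta$ is increasing, and
\begin{equation}\label{nu}
\theta(\nu(\ell))\sim_H1/\ell,\qquad\theta(2v)\le C\theta(v).
\end{equation}
Fix $\ell\in[1,T]$ and let $p=T/\ell$. By Lemma \ref{hessian}, Lemma A, \eqref{high} and \eqref{covs},
\[
\big\|V_T(W^{(\ell)})-\E V_T(W^{(\ell)})\big\|_p\le C\big(p\sigma_\ell+p\ell^{2H-1}\big)\le CT\nu(\ell).
\]
Removing $z_\ell$ changes the mean by no more than this. Indeed, by symmetry of $z_\ell$ and Lemma \ref{hessian},
\begin{align*}
\E V_T(W)-\E V_T(W^{(\ell)})
&=\tfrac12\E\big[G(y_\ell+z_\ell)+G(y_\ell-z_\ell)-2G(y_\ell)\big]\\
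&\le C\operatorname{tr}\Sigma(z_\ell)\le CT\nu(\ell).
\end{align*}
Anderson's inequality (G4) gives $\P(V_T(W)\le x)\le\P(V_T(W^{(\ell)})\le x)$ for all $x$. So Markov's inequality shows that, for a suitable constant $C_1\ge\cH$,
\[
\P\big(D_T\le-C_1T\nu(\ell)\big)\le e^{-T/\ell},\qquad1\le\ell\le T .
\]
In \eqref{lower} we have $v\le\cH$ by \eqref{mean}, so $v=C_1\nu(\ell)$ for some $\ell\ge1$. By \eqref{nu}, $\Lambda^-(T,v)\sim_HT/\ell$. If $\ell\le T$, the last display is the required bound. If $\ell>T$, then $\Lambda^-\le C$ and the bound is trivial.
\qed

\subsubsection{Nondegeneracy}

From now on $H\in(0,1)$ is arbitrary. For $0\le j<N$ define the \emph{ramp} $\rho_j$ and the \emph{tent} $\tau_j$ by $\rho_j(0)=\tau_j(0)=0$ and
\[
\rho_j'=\mathbf 1_{[j,j+1]},\qquad\tau_j'=\mathbf 1_{[j,j+1/2]}-\mathbf 1_{[j+1/2,j+1]}.
\]

\begin{lema}\label{nondeg}
For $T\ge1$ and $\mu\ge0$,
\begin{gather}
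\E V_T(W+\mu\iota)-\E V_T(W)\ge\gamma T\min(\mu^2,\mu),\label{drift}\\
\E D_T^2\ge\gamma T.\label{varlow}
\end{gather}
\end{lema}
{\bf Proof.} Let $k$ be $\rho_j$ or $\tau_j$, let $J=[j,j+1]$, and put $m(s)=\E V_T(W+sk)$. We first show that
\begin{equation}\label{curv}
m''(s)\ge\gamma\qquad\text{for }|s|\le1 .
\end{equation}
We have $\|k\|\le C$ by \eqref{norms}. Also $\|k\|\ge\gamma$, because $k(j+1/2)-k(j)=1/2$. With $\zeta_k$ as in (G1), write $W=W^0+gk$ on $[0,T]$, where $g=\zeta_k/\|k\|^2$. Then $g$ is independent of the centered process $W^0$, and $\Var g\sim_H1$.

The function $\psi(x)=\E V_T(W^0+xk)$ is even, convex and Lipschitz. Since $k$ is constant on each side of $J$, \eqref{add} and Jensen's inequality give
\begin{align*}
\psi(x)-\psi(0)&\ge\E V_J(W^0+xk)-\E V_J(W^0)-2\\
&\ge V_J(xk)-\E V_J(W)-2\ge|x|/2-C .
\end{align*}
So there is $R$, depending only on $H$, such that $\psi(R)-\psi(0)\ge R/4$. The positive measure $\psi''$ therefore gives mass at least $1/2$ to $[-R,R]$. If $\varphi$ is the density of $g$, then $m(s)=\E\psi(g+s)$ and $m''(s)=\int\varphi(x-s)\,\psi''(\mathrm dx)$. This proves \eqref{curv}.

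As $m$ is even and convex, \eqref{curv} implies $m(\mu)-m(0)\ge\gamma\min(\mu^2,\mu)$. On $[0,T]$ we have $\iota=\sum_{j<N}\rho_j+\rho_*$ with $\rho_*$ nondecreasing. Iterating \eqref{super},
\[
V_T(W+\mu\iota)-V_T(W)\ge\sum_{k\in\{\rho_0,\dots,\rho_{N-1},\rho_*\}}\big[V_T(W+\mu k)-V_T(W)\big].
\]
The term with $\rho_*$ has nonnegative mean, by convexity and evenness. Taking expectations proves \eqref{drift}.

For \eqref{varlow} put $Y=\sum_{j<N}\zeta_{\tau_j}^2$. By \eqref{second} and \eqref{curv}, $\Cov(D_T,Y)\ge\gamma N$. By \eqref{norms}, the covariance matrix $\Gamma$ of $(\zeta_{\tau_j})$ has operator norm at most $C$. Hence $\Var Y=2\|\Gamma\|_{\rm HS}^2\le CN$, and the Cauchy--Schwarz inequality gives \eqref{varlow}.
\qed

\subsubsection{Proof of Theorem \ref{limit}}

By \eqref{add} and \eqref{mean} it suffices to study $D_N/\sigma_N$ for integers $N$. Let $\mathcal F_r$ be the space of centered, even, square integrable functionals of $W|_{[0,r]}$. For $F\in\mathcal F_r$ put
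\[
A_N(F):=\sum_{j=0}^{N-1}F(W_{j+\cdot}-W_j),\qquad
\kappa(F):=\partial_\mu^2\,\E F(W+\mu\iota)\big|_{\mu=0}.
\]
Lemma B, \eqref{second} and \eqref{norms} give
\begin{equation}\label{cont}
\|A_N(F)\|_2\le Cr^2\sigma_N\|F\|_2,\qquad|\kappa(F)|\le Cr^{2-2H}\|F\|_2 .
\end{equation}
Let $F^r=\Delta_{[0,r]}(W)-\E\Delta_{[0,r]}(W)$. Then $\|F^r\|_2\le Ce^{-\gamma r}$, by Lemma \ref{decay} for $r\ge2$ and because $F^1=D_1\in L^2$. By \eqref{blocks},
\[
D_N=\sum_{r=1}^NA_{N-r+1}(F^r).
\]
The series $\kappa_H:=\sum_r\kappa(F^r)$ converges absolutely. By \eqref{blocks} and \eqref{drift},
\[
\kappa_H=\lim_{N\to\infty}\frac1N\,\partial_\mu^2\,\E V_N(W+\mu\iota)\big|_{\mu=0}>0 .
\]

Fix $\varepsilon>0$. Choose $R$ large, and then approximate $F^1+\dots+F^R$ in $L^2$ by a centered even polynomial $P$ in the increments of $W$ over a sufficiently fine dyadic grid of $[0,R]$. By \eqref{cont} we can arrange that
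\begin{equation}\label{approx}
\limsup_{N\to\infty}\frac{\|D_N-A_N(P)\|_2}{\sigma_N}\le\varepsilon,\qquad|\kappa(P)-\kappa_H|\le\varepsilon .
\end{equation}
Let $\eta_1,\dots,\eta_d$ be these increments divided by the mesh of the grid. The covariance of $\eta_i$ with the time shift of $\eta_j$ by $n$ is
\begin{equation}\label{lag}
H(2H-1)n^{2H-2}+O(n^{2H-3}).
\end{equation}

\noindent{\bf The case $H<3/4$.} We use the vector form of the Breuer--Major theorem \cite[Theorem 4]{Arc}. For a centered stationary Gaussian sequence in $\R^d$ with square summable covariances, and a centered $L^2$ function of Hermite rank at least two, it states that the partial sums divided by $\sqrt N$ converge to a centered normal law, with convergence of variances. By \eqref{lag} it applies to $A_N(P)$. Since $\varepsilon$ in \eqref{approx} is arbitrary, $\|D_N\|_2/\sqrt N$ has a limit $\varsigma_H$, and $D_N/\sqrt N$ converges in law to $\mathcal N(0,\varsigma_H^2)$. By \eqref{varlow}, $\varsigma_H>0$.

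\medskip\noindent{\bf The case $H\ge3/4$.} We follow the reduction principle of Taqqu \cite{Taq}. Put $P'=P-\frac12\kappa(P)(W_1^2-1)$, so that $\kappa(P')=0$. Write the second chaos component of $P'$ as $\sum b_{ij}(\eta_i\eta_j-\E\eta_i\eta_j)$. Adding $\mu\iota$ to $W$ adds $\mu$ to every $\eta_i$, and a Wick monomial of degree $q$ in the $\eta_i$ then has mean $\mu^q$. Hence $2\sum b_{ij}=\kappa(P')=0$.

By Wick's formula and \eqref{lag}, the second chaos contributes $O(n^{4H-5})$ to the covariance of $P'$ with its shift by $n$, because the leading term is a multiple of $(\sum b_{ij})^2$. The chaoses of order at least four contribute $O(n^{8H-8})$. Both terms are $o(n^{4H-4})$, and $\sum n^{4H-4}$ diverges. Therefore $\|A_N(P')\|_2=o(\sigma_N)$. As $A_N(W_1^2-1)=Q_N$, letting $\varepsilon\to0$ in \eqref{approx} yields
\[
\big\|D_N-\tfrac12\kappa_HQ_N\big\|_2=o(\sigma_N).
\]
By \eqref{lag}, $\|Q_N\|_2/\sigma_N\to q_H$, where $q_{3/4}^2=9/16$ and $q_H^2=2H^2(2H-1)/(4H-3)$ for $H>3/4$. It is classical that $Q_N/\|Q_N\|_2$ converges to the standard normal law for $H=3/4$ \cite{BM}, and to the standard Rosenblatt law for $H>3/4$ \cite{Taq,DM}. The theorem follows with $\varsigma_H=\kappa_Hq_H/2$.
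\qed

\subsubsection{Lower bounds in Theorem \ref{tails}}

Theorem \ref{limit} for large $T$, and \eqref{varlow} for bounded $T$, give $\|D_T\|_2\ge\gamma\sigma_T$. Subsections \ref{rough} and \ref{smooth} give $\|D_T\|_4\le C\sigma_T$. This proves the assertion on the variance.

By H\"older's inequality, $\E|D_T|\ge\gamma\sigma_T$. Since $\E D_T=0$, the positive and negative parts of $D_T$ have equal means. The Paley--Zygmund inequality now provides $\gamma_0\in(0,1)$, depending only on $H$, such that
\begin{equation}\label{pz}
\P(D_T\ge\gamma_0\sigma_T)\ge\gamma_0,\qquad\P(D_T\le-\gamma_0\sigma_T)\ge\gamma_0\qquad(T\ge1).
\end{equation}

\noindent{\bf The upper tail.} We first use Ehrhard's inequality, in the manner of \cite{PV,Val}. By (G4), the function $\Psi(x)=\Phi^{-1}(\P(D_T\le x))$ is concave. By \eqref{pz}, $\Psi(-\gamma_0\sigma_T)\ge-C$ and $\Psi(0)\le C$. Hence $\Psi(u)\le C+Cu/\sigma_T$ for $u\ge0$, and so
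\begin{equation}\label{gauss}
\P(D_T>u)\ge\gamma\exp(-Cu^2/\sigma_T^2),\qquad u\ge0 .
\end{equation}
This settles the case $u\le\sigma_T$, and the case where $\Lambda^+=u^2/\sigma_T^2$.

Let $u\ge\sigma_T$, and suppose that $\E V_T(W+h)\ge\E V_T(W)+2u$. By (G1) and H\"older's inequality,
\[
2u\le\E\big[D_Te^{\zeta_h-\|h\|^2/2}\big]\le u+\|D_T\|_4\,\P(D_T>u)^{1/4}\,e^{\|h\|^2/2}.
\]
Since $\|D_T\|_4\le Cu$, we obtain
\[
\P(D_T>u)\ge\gamma e^{-2\|h\|^2}.
\]
If $H>1/2$, then by \eqref{drift} we may take $h=C(\sqrt v+v)\iota$. By \eqref{norms}, $\|h\|^2\le CT^{2-2H}(v+v^2)$.

If $H\le1/2$, only $v\ge1$ remains. Take the zigzag $h=h_n$ with $n=\lceil\E V_T(W)+u\rceil\le Cu$. Then $\E V_T(W+h)\ge V_T(h)\ge2n$, as required, and $\|h\|^2\le Cu^{1+2H}T^{-2H}=CTv^{1+2H}$.

Together with \eqref{gauss}, these choices prove the lower bound in \eqref{upper}.

\medskip\noindent{\bf The lower tail.} The function $\nu(\ell)=\sigma_\ell/\ell$ and \eqref{nu} make sense for every $H$. Fix $\ell_0\ge1$ such that $\gamma_0\sigma_{\ell_0}\ge2$. For an integer $1\le n\le T/\ell_0$, split $[0,T]$ into $n$ intervals $I_i$ of equal length $T/n$. The events
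\[
\big\{V_{I_i}(W)\le\E V_{I_i}(W)-\gamma_0\sigma_{T/n}\big\}
\]
are given by closed symmetric convex sets of paths. By \eqref{pz} and the Gaussian correlation inequality (G4), they all occur with probability at least $\gamma_0^n$. When they do, \eqref{add} gives $D_T\le n-n\gamma_0\sigma_{T/n}$. Thus
\begin{equation}\label{gci}
\P\big(D_T\le-\tfrac12\gamma_0T\nu(T/n)\big)\ge\gamma_0^n .
\end{equation}

Suppose that $T>2\ell_0$ and $v<\frac12\gamma_0\nu(2\ell_0)$. Write $v=\frac12\gamma_0\nu(\ell)$ with $\ell>2\ell_0$, and take $n=\lceil T/\ell\rceil$. Then $\ell_0\le T/n\le\ell$, and $n\le1+C\Lambda^-(T,v)$ by \eqref{nu}. So \eqref{gci} gives the lower bound in \eqref{lower}.

In the remaining cases $T\le C(1+\Lambda^-(T,v))$. As $Tv\le\E V_T(W)$, the small ball estimate (G5) gives
\[
\P(D_T\le-Tv)\ge\P\big(V_T(W)=0\big)\ge\P\Big(\sup_{[0,T]}|W|\le\tfrac12\Big)\ge e^{-CT}.
\]
This completes the proof of Theorem \ref{tails}.
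\qed

\section{Almost sure convergence and the one-sided variations}

The complement in $[0,S]$ of $n$ intervals consists of at most $n+1$ intervals. Passing to complements in the definitions gives $|\UTV^c-\DTV^c-(f(S)-f(0))|\le c$. Hence
\begin{equation}\label{utv}
\big|\UTV^c(W,S)-\tfrac12\big(\TV^c(W,S)+W_S\big)\big|\le c/2,
\end{equation}
and the same holds for $\DTV^c$ with $-W_S$ in place of $W_S$.

For $H>1/2$, the next result replaces the error $o(c^{1-1/H})$ in \cite[Corollary 2.1]{BL25} by $o(1)$.

\begin{coro}
Let $H>1/2$ and $S>0$. Almost surely, as $c\to0$,
\[
\TV^c(W,S)-\cH Sc^{1-1/H}\to0,\qquad
\UTV^c(W,S)-\tfrac12\cH Sc^{1-1/H}\to\tfrac12W_S .
\]
\end{coro}
{\bf Proof.} By \eqref{scaling}, \eqref{moments} and \eqref{mean}, the $L^p$ norm of the first difference is at most $Cp\,c\sigma_T$ for $c\le S^H$. For fixed $p$ this is $O(c^\varepsilon)$, with $\varepsilon>0$ independent of $p$. Taking $p>1/\varepsilon$, the Borel--Cantelli lemma gives convergence along $c=1/n$. The function $c\mapsto\TV^c(W,S)$ is monotone, and $(n+1)^{1/H-1}-n^{1/H-1}\to0$ because $H>1/2$. So the convergence holds as $c\to0$. The second limit follows from \eqref{utv}.
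\qed

Thus for $H>1/2$ the scale $S^H$ in \cite[Theorem 2.4]{BL25} is the correct one for $\UTV^c$, although it is not for $\TV^c$. For $H\le1/2$ there is no such difference.

\begin{coro}
For $H\le1/2$, the bounds \eqref{upper} and \eqref{lower} also hold with $Z=\UTV^c(W,S)$ and with $Z=\DTV^c(W,S)$.
\end{coro}
{\bf Proof.} Take $c=1$ and $Z=\UTV^1(W,T)$. By symmetry $\E Z=\E V_T(W)/2$, so \eqref{utv} gives $|Z-\E Z-\frac12(D_T+W_T)|\le\frac12$.

The upper bounds are trivial for $u\le1$. For $u\ge1$ they follow from Theorem \ref{tails} and the estimate $\P(|W_T|\ge u/2)\le2e^{-Tv^2/8}$, which holds because $T^{2H}\le T$.

Since $D_T$ is even in $W$ and $W_T$ is odd,
\[
\P(Z-\E Z>u)\ge\tfrac12\P(D_T>2u+1),\qquad
\P(Z-\E Z\le-u)\ge\tfrac12\P(D_T\le-2u-1).
\]
Also $\Lambda^\pm(T,2v+1/T)\le C(1+\Lambda^\pm(T,v))$. This gives the lower bounds, except for the lower tail when $2u+1>\E V_T(W)$. In that case $T\le C(1+Tv^2)$, and we use $\P(Z=0)\ge e^{-CT}$. Finally, $\DTV^c$ has the same law as $\UTV^c$.
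\qed

\section*{Appendix}

\subsection*{Gaussian tools}

Let $X$ be a continuous centered Gaussian process on a compact interval $I$. We consider only functionals of its increments. The Cameron--Martin norm of a path $h$ is
\[
\|h\|_{X,I}=\sup\Big\{\int\phi\dd h:\ \phi\text{ is a step function on }I,\ \Var\int\phi\dd X\le1\Big\}.
\]
Unless another reference is given, the following facts can be found in \cite{Bog}.

\begin{itemize}
\item[(G1)] (Cameron--Martin.) If $r=\|h\|_{X,I}<\infty$, there is a Gaussian variable $\zeta_h$, linear in $h$, with variance $r^2$ and $\Cov(\zeta_h,\int\phi\dd X)=\int\phi\dd h$, such that $\E F(X+h)=\E[F(X)e^{\zeta_h-r^2/2}]$. In particular, for $F(X)\in L^2$,
\begin{equation}\label{second}
\partial_s^2\,\E F(X+sh)\big|_{s=0}=\Cov\big(F(X),\zeta_h^2\big),
\end{equation}
and the modulus of this quantity is at most $\sqrt2\,r^2(\Var F(X))^{1/2}$.

\item[(G2)] (Borell, Sudakov--Tsirelson.) The probability that $X=f+h$ for some $f\in A$ and $\|h\|_{X,I}\le r$ is at least $\Phi(\Phi^{-1}(\P(X\in A))+r)$. If $\P(X\in A)\ge\gamma$, this is at least $1-Ce^{-r^2/4}$.

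\item[(G3)] If $F$ is the finite supremum of a separable Gaussian family with arbitrary means and variances at most $s^2$, then $\P(|F-\E F|>u)\le2e^{-u^2/(2s^2)}$.

\item[(G4)] Let $K,K_1,\dots,K_n$ be closed symmetric convex sets of paths. Then $\P(X+Y\in K)\le\P(X\in K)$ for $Y$ independent of $X$ (Anderson), and $\P(X\in\bigcap K_i)\ge\prod\P(X\in K_i)$ (Royen \cite{Roy}). For continuous convex $F$, the map $x\mapsto\Phi^{-1}(\P(F(X)\le x))$ is concave (Ehrhard).

\item[(G5)] (\cite{MR}, in rescaled form.) $\P(\sup_{[0,T]}|W|\le1/2)\ge e^{-CT}$ for $T\ge1$.
\end{itemize}

\subsection*{Expectation, weak variance and Cameron--Martin norms}

The mean $\E V_T(W)$ is finite by \cite{BL15}. By \eqref{add} it is superadditive in $T$, and $\E V_T(W)+1$ is subadditive. As in \cite{DLMP,BL25}, Fekete's lemma gives
\begin{equation}\label{mean}
\cH T-1\le\E V_T(W)\le\cH T,\qquad\E V_T(W)\sim_HT\quad\text{for }T\ge1 .
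\end{equation}

For $\xi$ as in \eqref{dual} and $n=n(\xi)\ge1$,
\begin{equation}\label{weak}
\Var\int\xi\dd W\le
\begin{cases}
2n^{1-2H}T^{2H},&H<1/2,\\
T^{2H},&H\ge1/2.
\end{cases}
\end{equation}
For $H\ge1/2$ this holds because $|\xi|\le1$ and the increments are nonnegatively correlated. For $H<1/2$, increments over disjoint intervals are negatively correlated. Treating the positive and negative parts of $\xi$ separately bounds the variance by $2\sum_i|I_i|^{2H}$, where the $I_i$ are the $n$ intervals of $\xi$. Concavity of $x\mapsto x^{2H}$ finishes the proof.

We say that a process $X$ with stationary increments has spectral density $q$ if
\begin{equation}\label{spec}
\Var\int\phi\dd X=\int_\R|\hat\phi(\omega)|^2q(\omega)\dd\omega,\qquad\hat\phi(\omega)=\int e^{-i\omega t}\phi(t)\dd t,
\end{equation}
for all compactly supported step functions $\phi$. The spectral density of a stationary process $y$ is that of $\int_0^\cdot y$ in this sense. If $y\in L^1\cap L^2(\R)$ agrees with $h'$ on $I$, then Plancherel's theorem and the Cauchy--Schwarz inequality give
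\begin{equation}\label{cmnorm}
\|h\|_{X,I}^2\le\int_\R\frac{|\hat y(\omega)|^2}{q(\omega)}\dd\omega .
\end{equation}

Define the zigzag $h_n(t)=4\sum_{j<n}\tau_j(nt/T)$ on $[0,T]$. It rises to height $2$ and returns to $0$ exactly $n$ times, so $V_T(h_n)\ge2n$. For all $T>0$,
\begin{equation}\label{norms}
\begin{gathered}
\|\rho_j\|\le C,\qquad\Big\|\sum_ja_j\tau_j\Big\|^2\le C\sum_ja_j^2,\\
\|\iota\|^2\le CT^{2-2H},\qquad\|h_n\|^2\le Cn^{1+2H}T^{-2H}.
\end{gathered}
\end{equation}
The first bound follows from \eqref{cmnorm} and $|\widehat{\rho_0'}(\omega)|\le C\min(1,1/|\omega|)$. For the second, \eqref{cmnorm} gives the bound
\[
C\int_\R|\omega|^{2H-1}\min(\omega^2,\omega^{-2})\Big|\sum_ja_je^{-ij\omega}\Big|^2\dd\omega .
\]
The suprema of the weight over the periods $[2\pi m,2\pi(m+1)]$ are summable, so Parseval's identity on each period gives the claim. The last two bounds follow from the first two by self-similarity.

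\subsection*{Lemmas A and B}

Lemma A is a version of the second order concentration inequality of Adamczak and Wolff \cite{AW}.

\medskip\noindent
{\bf Lemma A.} {\em Let $G$ be an even Lipschitz function on a separable Hilbert space. Assume that it is smooth on finite-dimensional subspaces and that $0\le\partial_s^2G(y+sz)\le L\|z\|^2$ for all $y,z,s$. If $y$ is a centered Gaussian vector with covariance $\Sigma$, then for $p\ge1$}
\[
\|G(y)-\E G(y)\|_p\le CL\big(\sqrt p\,\|\Sigma\|_{\rm HS}+p\,\|\Sigma\|_{\rm op}\big).
\]
{\bf Proof.} Truncating the eigenfunction expansion of $y$, we may assume that the dimension is finite. Put $F(x)=G(\Sigma^{1/2}x)$, considered under the standard Gaussian measure. Then $0\le\nabla^2F\le L\Sigma$. So $|\nabla F|$ is Lipschitz with constant $L\|\Sigma\|_{\rm op}$, and $\|\nabla^2F\|_{\rm HS}\le L\|\Sigma\|_{\rm HS}$. Since $\nabla F$ is odd, it has mean zero, and the Poincar\'e inequality gives $\E|\nabla F|^2\le L^2\|\Sigma\|_{\rm HS}^2$. The Maurey--Pisier inequality \cite{Pis} states that $\|F-\E F\|_p\le C\sqrt p\,\||\nabla F|\|_p$. Apply it first to $F$ and then to $|\nabla F|$.
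\qed

\noindent
{\bf Lemma B.} {\em For integers $r,N\ge1$ and $F\in\mathcal F_r$, we have $\|A_N(F)\|_2\le Cr^2\sigma_N\|F\|_2$.}

\medskip\noindent
{\bf Proof.} Let $\chi\in C^1[0,1]$. Extend it linearly to a Lipschitz function supported in $[-1,2]$. By \eqref{cmnorm}, every step function $\phi$ on $[0,1]$ satisfies
\[
\Big|\int\phi\chi\Big|\le C\Big\|\int\phi\dd W\Big\|_2\big(\|\chi\|_\infty+\|\chi'\|_\infty\big).
\]
Let $\tilde\phi$ be a step function on $[x,x+1]$, where $x\ge2$. Then
\[
\Cov\Big(\int\phi\dd W,\int\tilde\phi\dd W\Big)=H(2H-1)\iint\phi(s)\tilde\phi(t)(t-s)^{2H-2}\dd s\dd t .
\]
The kernel and its first two derivatives are $O(x^{2H-2})$. Applying the preceding inequality in each variable shows that the correlation of the two integrals is at most $Cx^{2H-2}$ in modulus.

By self-similarity, for $n\ge2r$ the maximal correlation $\varrho_n\le1$ between the Gaussian spaces spanned by the increments on $[0,r]$ and on $[n,n+r]$ is at most $C(r/n)^{2-2H}$. The maximal correlation between their chaoses of order $q$ is at most $\varrho_n^q$, see \cite[Chapters 4 and 10]{Jan}. The functional $F$ is centered and even, so it has components only in chaoses of order $q\ge2$. Its covariance with its shift by $n$ is therefore at most $\varrho_n^2\|F\|_2^2$ in modulus. Hence
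\[
\|A_N(F)\|_2^2\le CN\Big(r+r^{4-4H}\sum_{n=1}^Nn^{4H-4}\Big)\|F\|_2^2\le Cr^4\sigma_N^2\|F\|_2^2 .
\]
\qed

\begin{thebibliography}{99}
\bibitem{AW} R. Adamczak and P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{Arc} M. A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. \emph{Ann. Probab.} 22 (1994), 2242--2274.
\bibitem{BL15} W. M. Bednorz and R. M. {\L}ochowski. Integrability and concentration of the truncated variation for the sample paths of fractional Brownian motions, diffusions and L\'evy processes. \emph{Bernoulli} 21 (2015), 437--464.
\bibitem{BL25} W. M. Bednorz and R. M. {\L}ochowski. Concentration of the truncated variation of fractional Brownian motions of any Hurst index, their $1/H$-variations and local times. arXiv preprint, December 2025.
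\bibitem{Bog} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{BM} P. Breuer and P. Major. Central limit theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983).
\bibitem{CLL} T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013).
\bibitem{CGH} O. Collin, G. Giacomin and Y. Hu. The random field Ising chain domain-wall structure in the large interaction limit. arXiv:2401.03927.
\bibitem{DLMP} P. Das, R. {\L}ochowski, T. Matsuda and N. Perkowski. Level crossings of fractional Brownian motion. arXiv:2308.08274.
\bibitem{DM} R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).
\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
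\bibitem{L13} R. M. {\L}ochowski. On a generalisation of the Hahn--Jordan decomposition for real c\`adl\`ag functions. \emph{Colloq. Math.} 132 (2013).
\bibitem{L17} R. M. {\L}ochowski. On a generalisation of the Banach indicatrix theorem. \emph{Colloq. Math.} 148 (2017); arXiv:1503.01746.
\bibitem{LM} R. M. {\L}ochowski and P. Mi{\l}o\'s. On truncated variation, upward truncated variation and downward truncated variation for diffusions. \emph{Stochastic Process. Appl.} 123 (2013); arXiv:1109.0043.
\bibitem{MR} D. Monrad and H. Rootz\'en. Small values of Gaussian processes and functional laws of the iterated logarithm. \emph{Probab. Theory Related Fields} 101 (1995).
\bibitem{PV} G. Paouris and P. Valettas. A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} 46 (2018); arXiv:1611.01723.
\bibitem{Pis} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
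\bibitem{Roy} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014).
\bibitem{Taq} M. S. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975).
\bibitem{Val} P. Valettas. On the tightness of Gaussian concentration for convex functions. \emph{J. Anal. Math.} 139 (2019); arXiv:1706.09446.
\end{thebibliography}

\end{document}
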